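# Rigorous prethermal Meissner phase in a resonantly driven two-leg flux ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hardcore bosons on a two-leg flux ladder with a periodically driven rung interaction sustain a Meissner current for a time exponential in the drive amplitude. The current stays finite as both the amplitude and the ladder length go to infinity. Paul, Mishra and Sengupta observed a prethermal current numerically on twenty sites and attributed it to Hilbert space fragmentation. We keep their Hamiltonian, pulse, special frequencies and initial state, and tune the rung hopping into resonance with the drive. The legs then become phase locked in every state, and the chiral current obeys a conservation law. For their initial state we obtain upper and lower bounds that differ by a constant factor, and the asymptotically exact current at strong leg interaction or near flux π. No thermalization is assumed, and the current survives weak perturbations. We also treat fixed rung hopping, where their initial state carries a vanishing current at times short compared with the squared amplitude, while thermal states keep a finite one exponentially long.

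***Introduction:*** A magnetic flux through a bosonic ladder can drive opposite currents along the legs and none across the rungs. This Meissner phase is well understood in equilibrium [1,2] and has been observed with cold atoms [3,4]. For strong rung hopping, the low-energy states hop with an amplitude proportional to $\cos(\phi/2)$, where $\phi$ is the flux. The ground-state current of hardcore bosons at half filling then decays as $J^2/J_\perp$ [2]. Chiral currents have also been studied after quenches [5], and at resonances between the interaction and the rung coupling of static fermionic ladders [6].

Under fast periodic driving, the energy is nearly conserved for an exponentially long time [7,8]. At special frequencies the leading Floquet Hamiltonian can also show Hilbert space fragmentation (HSF) [9,10]. Paul, Mishra and Sengupta (PMS) [11] found a chiral current at such frequencies by exact diagonalization of a twenty-site driven ladder, starting from a frozen state. Whether such a current survives in a long ladder, how large it is, and how long it lasts were left unproved. Slow heating alone does not answer these questions, since it constrains the energy and not the current.

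In this Letter we construct a Meissner phase of the PMS ladder for which all three questions can be answered. A resonance between the rung hopping and the drive ties the current to the energy on the whole Hilbert space. An inequality on three rungs then forces the current to be nonzero. We know of no earlier proof that a driven interacting ladder generates such a current from a Fock state in the thermodynamic limit.

***Model:*** We set $\hbar=1$ and take a ring of $L\ge4$ rungs, with $L$ even and legs $\sigma=A,B$. With $B_{j\sigma}=b^\dagger_{j\sigma}b_{j+1,\sigma}$, the Hamiltonian of Ref. [11] is

$$
H(t)=V_\perp(t)N_d-J_\perp X+\sum_j\Big(K_j+V\sum_\sigma n_{j\sigma}n_{j+1,\sigma}\Big),
$$
$$
K_j=-J\big(e^{-i\phi/2}B_{jA}+e^{i\phi/2}B_{jB}+{\rm h.c.}\big).\tag{1}
$$

Here $N_d=\sum_jn_{jA}n_{jB}$ counts doubly occupied rungs (dipoles), and $X=\sum_j(b^\dagger_{jA}b_{jB}+{\rm h.c.})$. We take $J>0$ and $|\phi|<\pi$. The drive $V_\perp(t)$ equals $V_0$ in the first half of each period $T=2\pi/\omega$ and $-V_0$ in the second half.

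We use the rung basis $|0\rangle$ (empty), $|d\rangle$ (dipole) and $|s\rangle,|a\rangle=(|A\rangle\pm|B\rangle)/\sqrt2$. A rung in one of the last two states is called *single*. The initial state of PMS is the dipole crystal $|\psi_0\rangle=|d0d0\cdots\rangle$.

For positive integers $n$ and $\ell$ we impose

$$
V_0=2n\omega,\qquad J_\perp=\ell\omega/2.\tag{2}
$$

The first condition gives the special frequencies of PMS. The second is new. Taking $\ell=1$ and $n$ large makes $J_\perp/V_0$ as small as desired. The strength of the resonance is

$$
\kappa=\begin{cases}1,&\ell=2n,\\ 8n/(\pi|4n^2-\ell^2|),&\ell\text{ odd},\\ 0,&\text{otherwise},\end{cases}\tag{3}
$$

and always $\kappa\le1$. The small parameter is $\epsilon=JT=4\pi nJ/V_0$.

We allow two kinds of imperfection, of size $\eta\le1$:

- Any $T$-periodic, number-conserving terms on at most two rungs may be added, provided the norms of those touching a given rung sum to at most $\eta J$.
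- The phase $\theta(t)=\int_0^tV_\perp$ may deviate from its ideal value by at most $\eta$, provided it stays periodic.

Throughout, $\epsilon$ is small enough and $m_*=e^{c_0/\epsilon}$. The constant $c_0>0$ and the constants in $O(\cdot)$ depend only on $\phi$, $V/J$, $n$ and $\ell$. They do not depend on $L$, $V_0$, time or the initial state.

***Signatures of Meissner phase:*** As in Ref. [11], the chiral current on bond $j$ and the current on rung $j$ are

$$
I_j=iJ\big(e^{-i\phi/2}B_{jA}-e^{i\phi/2}B_{jB}\big)+{\rm h.c.},\qquad J^\perp_j=iJ_\perp b^\dagger_{jA}b_{jB}+{\rm h.c.}
$$

Let $[A]_m$ denote the expectation of $A$ averaged over the cycle $mT\le t\le(m+1)T$. Define

$$
\mathcal J_m=\frac1L\sum_j[I_j]_m,\qquad \mathcal W_m=\frac1L\sum_{j,\sigma}[n_{j\sigma}n_{j+1,\sigma}]_m .
$$

The cycle average measures the charge actually transported, which a stroboscopic reading need not do [12]. It is the mean of the stroboscopic readings over the sampling phase.

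**Theorem 1 (phase locking and conservation law).** *Assume Eq. (2), and take any initial state. On every bond and in every cycle,*

$$
[B_{jA}]_m=[B_{jB}]_m+O(\epsilon+\eta).\tag{4}
$$

*For all $m\le m_*$,*

$$
\mathcal J_m-\mathcal J_0=V\tan(\phi/2)\,(\mathcal W_m-\mathcal W_0)+O\big(J(\epsilon+\eta)\big).\tag{5}
$$

Equation (4) says that the two legs have the same coherence, so no phase winds around any plaquette. For $V=0$, Eq. (5) makes the chiral current itself a prethermal constant of motion.

**Theorem 2 (current from the dipole crystal).** *Assume Eq. (2), $\kappa>0$ and $V\ne0$, and start from $|\psi_0\rangle$. Let $\mathcal J$ be the mean of $\mathcal J_m$ over any window of consecutive cycles $m\le m_*$. Let $\tau$ be the duration of the window, and put $\delta=\epsilon+\eta+1/(J\tau)$. Then*

$$
\mathcal J=\zeta\,\frac{VJ^2\sin\phi}{V^2+8J^2\cos^2(\phi/2)}+O(J\delta)\qquad\text{for some }\ \frac{2\kappa^2}{25}\le\zeta\le4.\tag{6}
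$$

*Let $r=V/(J\cos(\phi/2))$. If $|r|\ge1$, then*

$$
\mathcal J=\frac{J^2\sin\phi}{3V}\,(\kappa^2+\xi)+O(J\delta),\qquad|\xi|\le C_0/|r|,\tag{7}
$$

*where $C_0$ is a numerical constant. If $\eta=0$, every rung current vanishes at all times, and $\langle I_j\rangle$ is the same on all bonds.*

For example, take the PMS values $V=J$ and $\phi=3\pi/4$, with $J_\perp=V_0/2$. Then $\mathcal J\ge0.026J-O(J\delta)$ for every $L$, in every window up to a time exponential in $V_0/J$. The current reverses with the sign of $V$. It also reverses at $\phi=\pi$, since fluxes are defined modulo $2\pi$.

The last theorem covers the off-resonant regime simulated by PMS.

**Theorem 3 (fixed rung hopping).** *Let $V_0=2n\omega$ and $\eta=0$, and keep $J_\perp/J$ fixed. Constants may now depend on $J_\perp/J$ and $\beta J$.*

*(a) Starting from $|\psi_0\rangle$, both $\mathcal J_m$ and the stroboscopic current per rung at time $mT$ are $O\big(J(\epsilon+\sqrt{m\epsilon^3})\big)$.*

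*(b) Starting from the Gibbs state of the first-order Floquet Hamiltonian at inverse temperature $\beta>0$, the rung currents vanish and*

$$
\limsup_{L\to\infty}\ \max_{m\le m_*}|\mathcal J_m-\mathcal J(\beta)|=O(J\sqrt\epsilon).
$$

*The function $\mathcal J(\beta)$ is analytic, and $\mathcal J(\beta)=\beta^3J^2J_\perp^2\sin\phi/12+O(\beta^4)$. If $J_\perp\sin\phi\neq0$, it vanishes at most at isolated temperatures.*

By (a), the off-resonant crystal carries no current in the limit of large amplitude as long as $Jt\ll(V_0/J)^2$. This does not contradict the data of Ref. [11], which were taken at $m\epsilon^3\gg1$. Theorem 3 is proved in Sec. IV of the supplement.

***Floquet perturbation theory and phase locking:*** The operators $N_d$ and $X$ commute. We remove them with

$$
U_0(t)=\exp[-i\theta(t)N_d+iJ_\perp tX].
$$

This is a product of one-rung unitaries. By Eq. (2), $U_0(T)=(-1)^{\ell N}$, where $N$ is the boson number. Hence $\tilde A(t)=U_0^\dagger AU_0$ is $T$-periodic for every number-conserving $A$. We write $\bar A$ for its period average under the ideal pulse.

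A term that changes $(N_d,X)$ by $(p,x)$ acquires the phase $e^{ip\theta(t)-ix\ell\omega t/2}$. For $p=0$ and $x=\pm2,\pm4$, this phase averages to zero. For $p=1$, it averages to $g_0$ when $x=0$ and to $g_\ell$ when $x=\pm2$, where

$$
g_k=\frac1\pi\int_0^\pi e^{2iny}\cos(ky)\,dy .
$$

Integration gives $g_0=0$ and $2|g_\ell|=\kappa$.

Let $N_a$ count the rungs in state $|a\rangle$. Exchange of the legs acts as $(-1)^{N_a}$, and number conservation gives $x=-2p-2\Delta N_a$. A leg hop either moves one single rung, or creates or destroys two. The possible changes $(p,x)$ are therefore:

| Operator | Parity under leg exchange | $(p,x)$ |
|---|---|---|
| $B_{jA}+B_{jB}$ | even | $(0,0)$, $(\pm1,\pm2)$ |
| $B_{jA}-B_{jB}$ | odd | $(0,\pm2)$, $(\pm1,0)$ |

The rung hopping averages away the first odd channel, and $g_0=0$ removes the second. Thus

$$
\bar B_{jA}=\bar B_{jB}.\tag{8}
$$

The special frequencies are necessary for this identity. At a general amplitude, the second odd channel survives with weight $|\sin\gamma_0/\gamma_0|$, where $\gamma_0=V_0T/4$.

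Now define

$$
C_j=B_{jA}+B_{jB}+{\rm h.c.},\qquad S_j=-i(B_{jA}-B_{jB})+{\rm h.c.}
$$

Then

$$
K_j=-J\big[\cos\tfrac\phi2\,C_j+\sin\tfrac\phi2\,S_j\big],\qquad I_j=J\big[\sin\tfrac\phi2\,C_j-\cos\tfrac\phi2\,S_j\big],
$$

and $\bar S_j=0$ by Eq. (8).

Call a bond *mixed* if exactly one of its rungs is single. On a mixed bond, $C_j$ swaps the two rung states. Let $E_j$ be this swap, extended by zero to the other states. The remaining matrix elements of $C_j$ follow from $C_j|0d\rangle=C_j|d0\rangle=|ss\rangle-|aa\rangle$. Therefore

$$
\bar C_j=E_j+\kappa(Q_j+Q_j^\dagger),\qquad Q_j=|u\rangle\langle v|,\tag{9}
$$

where $|v\rangle=(|0d\rangle+|d0\rangle)/\sqrt2$ and $|u\rangle=(|ss\rangle-|aa\rangle)/\sqrt2$. The phase of $g_\ell$ has been absorbed into $|u\rangle$.

For the interaction, put $q_j=n_{jA}+n_{jB}-1$ and $z_j=|s\rangle\langle a|+|a\rangle\langle s|$. Then

$$
\sum_\sigma n_{j\sigma}n_{j+1,\sigma}=\tfrac12(1+q_jq_{j+1}+z_jz_{j+1})+\tfrac12(q_j+q_{j+1}).
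$$

The last term sums to the conserved quantity $N-L$, and we drop it from $H$. The rest averages to

$$
w_j=\tfrac12(1+q_jq_{j+1}+F_j),\qquad F_j=|sa\rangle\langle as|+{\rm h.c.},
$$

with $0\le w_j\le1$. The first-order Floquet Hamiltonian and the averaged current are thus

$$
\bar H=\sum_j\big(-J\cos\tfrac\phi2\,\bar C_j+Vw_j\big),\qquad \bar I_j=J\sin\tfrac\phi2\,\bar C_j.\tag{10}
$$

Let $\langle\cdot\rangle_m$ denote the expectation at time $mT$ under the exact dynamics. Section I of the supplement proves the following estimates.

**Lemma 1.** *Let $A$ be a number-conserving operator on a bond, with $\|A\|=O(1)$.*

*(i) For all $m$, $[A]_m=\langle\bar A\rangle_m+O(\epsilon+\eta)$.*

*(ii) For $m\le m_*$, $\langle\bar H\rangle_m=\langle\bar H\rangle_0+O(JL(\epsilon+\eta))$.*

*(iii) The mean of $\langle[\bar H,A]\rangle_m$ over a window of duration $\tau$ is $O(J\delta)$.*

*Proof of Theorem 1.* Equation (4) follows from Eq. (8) and Lemma 1(i). Equation (10) gives the operator identity

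$$
\sum_j\bar I_j=\tan(\phi/2)\Big(V\sum_jw_j-\bar H\Big).
$$

Take its expectation at times $mT$ and $0$ and subtract. Lemma 1(i) and (ii) then give Eq. (5). ∎

As an example, take $V=0$ and $\ell=2n$, and put every site in the state $(|0\rangle+|1\rangle)/\sqrt2$. Then $\langle E_j\rangle=1/2$ and $\langle Q_j\rangle=1/8$. So $\mathcal J_m=\tfrac34J\sin(\phi/2)+O(J(\epsilon+\eta))$ in every cycle up to $m_*$.

***Emergent Meissner current:*** The crystal satisfies $w_j|\psi_0\rangle=0$, so it minimizes the averaged leg interaction. Any melting of the crystal therefore produces a current, by Eq. (5). It remains to prove that a finite fraction of the crystal melts.

We combine stationarity with a positivity certificate, in the manner of auxiliary-function bounds [13] and bootstrap bounds [14]. Put $Q=\sum_jQ_j$, and let ${\rm Re}$ denote the Hermitian part of an operator. Section II of the supplement proves the following.

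**Lemma 2.** *There are operators $G_j$ on three consecutive rungs such that*

$$
\sum_jG_j=-\frac{{\rm Re}\,[\bar H,Q]}{J\cos(\phi/2)},\qquad G_j+\frac{5(8+r^2)}{8\kappa}\,(w_j+w_{j+1})\ \ge\ \frac\kappa5 .
$$

*Proof of Theorem 2.* Let $\langle\!\langle\cdot\rangle\!\rangle$ be the mean of $\langle\cdot\rangle_m$ over the window and over $j$. Put $\mathsf w=\langle\!\langle w_j\rangle\!\rangle$ and $\mathsf c=\langle\!\langle\bar C_j\rangle\!\rangle$. Since $\langle\psi_0|\bar H|\psi_0\rangle=0$, Lemma 1(i) and (ii) give

$$
\mathsf c=r\mathsf w+O(\delta),\qquad\mathcal J=J\sin(\phi/2)\,\mathsf c+O(J\delta).\tag{11}
$$

By Lemma 1(iii), $\langle\!\langle G_j\rangle\!\rangle=O(\delta)$. Lemma 2 then yields

$$
\mathsf w\ge\frac{4\kappa^2}{25(8+r^2)}-O(\delta).\tag{12}
$$

For the upper bound we use, for every $y>0$,

$$
\pm\bar C_j\le y(1-w_j)+\frac2y\,w_j .
$$

To check this, consider three invariant subspaces:

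- On mixed bonds, $w_j=1/2$, so the right side is at least $\sqrt2$, while $\|E_j\|=1$.
- On the span of $v$ and $u$, the right side is ${\rm diag}(y,\,y/2+1/y)$. Its determinant exceeds $1\ge\kappa^2$.
- On the remaining states, $\bar C_j=0$.

Optimizing over $y$ gives $\mathsf c^2\le8\mathsf w(1-\mathsf w)$. With Eq. (11), this becomes $\mathsf w\,[(8+r^2)\mathsf w-8]\le O(\delta)$. Hence

$$
\mathsf w\le\frac8{8+r^2}+O(\delta).\tag{13}
$$

Equations (11)–(13) give Eq. (6). Equation (7) is derived in Sec. III of the supplement.

Finally, let $\eta=0$. The rotation $(k+j,A)\leftrightarrow(k-j,B)$ about any rung $k$ preserves $H(t)$ and $|\psi_0\rangle$. It maps $J_k^\perp$ to $-J_k^\perp$ and $I_k$ to $I_{k-1}$. This proves the last assertion. ∎

For $\kappa>0$, the Hamiltonian $\bar H$ does not conserve the dipole number. The current is protected by energy conservation and does not rely on HSF. This is why generic weak perturbations do not shorten its guaranteed lifetime.

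***Experiments:*** The dipolar scheme of Ref. [11] already uses rungs much shorter than the spacing along the legs, which favors $J_\perp\gg J$. The simplest resonances have $\omega=V_0/2$, with either $J_\perp=V_0/2$ ($\kappa=1$) or $J_\perp=V_0/4$ ($\kappa=8/3\pi$).

The parameter $\eta$ covers a detuning of $J_\perp$ that is small compared with $J$. It also covers a small relative error in $V_0$, short rise times, weak disorder and weak interaction tails. The diagonal dipolar coupling need not be weak. Theorem 1 and its proof still apply in that case, with $V\mathcal W_m$ replaced by the full cycle-averaged interaction energy between different rungs, per rung. Theorem 2 is proved only when such couplings are weak.

Equation (5) offers a direct test. The current, measured as in Ref. [4] and averaged over the drive phase, should follow the number of adjacent pairs with slope $V\tan(\phi/2)$.

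***Conclusions:*** We have proved that the driven flux ladder has a prethermal Meissner phase in the thermodynamic limit. At resonance, the dipole crystal develops a current of order $J$, with no rung currents, and keeps it for a time exponential in the drive amplitude. The results are asymptotic in $V_0/J$. We have not optimized the error constants and make no quantitative claim at $V_0/J=30$. The behavior of the off-resonant crystal at times $Jt\gtrsim(V_0/J)^2$ remains open.

**References**

[1] E. Orignac and T. Giamarchi, Phys. Rev. B **64**, 144515 (2001).
[2] M. Piraud *et al.*, Phys. Rev. B **91**, 140406 (2015).
[3] M. Atala *et al.*, Nat. Phys. **10**, 588 (2014).
[4] A. Impertro *et al.*, Nat. Phys. (2025), arXiv:2412.09481.
[5] M. Buser *et al.*, Phys. Rev. A **102**, 053314 (2020).
[6] M. Mamaev, T. Bilitewski, B. Sundar and A. M. Rey, arXiv:2204.06421.
[7] T. Mori, T. Kuwahara and K. Saito, Phys. Rev. Lett. **116**, 120401 (2016).
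[8] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
[9] S. Ghosh, I. Paul and K. Sengupta, Phys. Rev. Lett. **130**, 120401 (2023).
[10] K. Ghosh, D. Sen and K. Sengupta, arXiv:2603.06111; R. P. Joshi, S. Banerjee, S. N. Moorthy and T. Mishra, arXiv:2603.23493.
[11] B. Paul, T. Mishra and K. Sengupta, arXiv:2504.11017.
[12] M. Bukov and A. Polkovnikov, arXiv:1408.5209.
[13] I. Tobasco, D. Goluskin and C. R. Doering, Phys. Lett. A **382**, 382 (2018).
[14] T. Morita, arXiv:2208.09370; S. Lawrence, B. McPeak and D. Neill, arXiv:2412.08721.
[15] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

---

# Supplementary material

Sections I and II prove Lemmas 1 and 2. Section III derives Eq. (7), and Sec. IV proves Theorem 3.

## I. Averaging over the drive

Define $U_0$ with the actual pulse, and let $\tilde H(t)$ be the Hamiltonian in the rotating frame. Conjugation by $U_0$ preserves supports and norms. So $\tilde H(t)$ is a sum of terms on at most two rungs, with total norm $O(J)$ at each rung. It differs from its ideal form by terms of total norm $O(\eta J)$ at each rung. At times $mT$, the two frames give the same expectations for number-conserving operators.

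If $A'$ is a fixed operator on a bounded number of rungs, then $\|[\tilde H(t),A']\|=O(J\|A'\|)$. Its rotating-frame expectation therefore changes by $O(\epsilon\|A'\|)$ within one cycle. We call this estimate (∗).

*Proof of (i).* Apply (∗) to $A'=\tilde A(t)$ for each $t$, and average over $t$. The distortion of the pulse contributes $O(\eta)$.

*Proof of (ii).* We use the following theorem of Mori, Kuwahara and Saito [7]. Consider a $T$-periodic Hamiltonian on $\mathcal N$ spins whose terms act on at most $k$ spins. Suppose the norms of the terms touching any one spin sum to at most $g$. Let $H_{\rm av}$ be the time average of the Hamiltonian, and let $n_0=\lfloor1/(8gkT)-1\rfloor\ge1$. Then the evolution operator $U$ satisfies

$$
\|U(mT)^\dagger H_{\rm av}U(mT)-H_{\rm av}\|\le\mathcal N\big[16g^2k\,2^{-n_0}mT+O(g^2kT)\big],
$$

where the last term is independent of $m$.

Apply this to $\tilde H(t)$ with $\mathcal N=2L$, $k=4$ and $g=O(J)$. For $m\le2^{n_0}$, the right side is $O(JL\epsilon)$. Also $\|H_{\rm av}-\bar H\|=O(JL\eta)$. Choosing $c_0$ so that $m_*\le2^{n_0}$ proves (ii).

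*Proof of (iii).* Integrate the Heisenberg equation over one cycle. The commutator of $A$ with the ideal $\tilde H(t)$ acts on at most four rungs, so (∗) gives

$$
\langle A\rangle_{m+1}-\langle A\rangle_m=iT\langle[\bar H,A]\rangle_m+O(\epsilon^2+\epsilon\eta).
$$

Sum over the window and divide by $\tau$. The left side telescopes to $O(1/\tau)$, and the error becomes $O(J(\epsilon+\eta))$. ∎

## II. Three-rung inequality

Label three consecutive rungs $1,2,3$, and label bond operators by their two rungs. Throughout, $c\in\{0,d\}$ and $\alpha\in\{s,a\}$. Sector $k$ is the subspace with $k$ single rungs.

We have $[Q,Q]=0$ and $[E_j,Q_j]=0$. Sharing each one-bond term equally between the two triples that contain it, we obtain the sum rule of Lemma 2 with

$$
G=\kappa D+{\rm Re}(R-rY),
$$

where

$$
\begin{aligned}
D&=\tfrac12[Q_{12}^\dagger,Q_{12}]+[Q_{23}^\dagger,Q_{12}]+(1\leftrightarrow3),\\
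R&=[E_{23},Q_{12}]+(1\leftrightarrow3),\\
Y&=\tfrac12[w_{12},Q_{12}]+[w_{23},Q_{12}]+(1\leftrightarrow3).
\end{aligned}
$$

Put $Z=w_{12}+w_{23}$ and $\lambda=(5+\frac58r^2)/\kappa$. We must show that $G+\lambda Z-\kappa/5\ge0$.

Two subspaces will be needed. Let $\Pi$ project onto the complement of the alternating states $|d0d\rangle$ and $|0d0\rangle$. Let $\mathcal U$ be the subspace of sector 2 spanned by $|uc\rangle$, $|cu\rangle$ and $|u_{13}c_2\rangle$, and let $\Pi_{\mathcal U}$ project onto it.

*The operator $Z$.* It preserves each sector. Reading off the values of $w_j$ gives:

- In sector 0, $Z\ge\Pi$.
- In sectors 1 and 2, at least one bond is mixed, so $Z\ge\frac12$.
- The subspace $\mathcal U$ consists of eigenvectors of $Z$ with eigenvalue 1.
- In sector 3, $Z=1+\frac12(F_{12}+F_{23})\ge1-1/\sqrt2>0.29$.

*The operator $D$.* The overlaps $\langle vc|c'v\rangle=\frac12\delta_{cc'}$ and $\langle u\alpha|\alpha'u\rangle=\frac12\delta_{\alpha\alpha'}$ give

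$$
Q_{12}^\dagger Q_{23}=\tfrac12\sum_\alpha|v\alpha\rangle\langle\alpha v|,\qquad Q_{23}Q_{12}^\dagger=\tfrac12\sum_c|cu\rangle\langle uc| .
$$

Thus $D$ preserves each sector. Writing $P^v$ and $P^u$ for the projectors onto $v$ and $u$, its blocks are

$$
\begin{aligned}
D_0&=\tfrac12(P^v_{12}+P^v_{23})\ \ge\ \tfrac34\Gamma,\\
D_1&=\tfrac12\sum_\alpha(|v\alpha\rangle+|\alpha v\rangle)(\langle v\alpha|+\langle\alpha v|)\ \ge\ 0,\\
D_2&=-\tfrac12\sum_c(|uc\rangle+|cu\rangle)(\langle uc|+\langle cu|)\ \ge\ -\Pi_{\mathcal U},\\
D_3&=-\tfrac12(P^u_{12}+P^u_{23})\ \ge\ -\tfrac34 .
\end{aligned}
$$

Here $\Gamma$ projects onto the two orthonormal vectors $|\gamma_c\rangle=(|vc\rangle+|cv\rangle)/\sqrt3$. The first and last bounds hold because the same overlaps give each sum of two projectors the nonzero eigenvalues $1\pm\frac12$.

*The operator $R-rY$.* Direct multiplication gives

$$
R=\sqrt3\sum_c|u_{13}c_2\rangle\langle\gamma_c|-\sum_\alpha(|u\alpha\rangle+|\alpha u\rangle)\langle v_{13}\alpha_2|,
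$$
$$
Y=\tfrac14Q_{12}+\tfrac12F_{23}Q_{12}-\tfrac12Q_{12}q_2q_3+(1\leftrightarrow3).\tag{S1}
$$

So $R-rY$ has only two blocks. The block $M_0$ maps sector 0 into $\mathcal U$, and the block $M_1$ maps sector 1 into sector 3.

The block $M_0$ is a sum of three terms with orthogonal ranges. One is the first term of $R$, with squared norm 3. The other two are $-rQ_{12}(\frac14-\frac12q_2q_3)$ and its mirror image. Each of these has squared norm $\frac12(\frac9{16}+\frac1{16})r^2=\frac5{16}r^2$.

The block $M_1$ is a sum of three terms with orthogonal domains. One is the second term of $R$, with squared norm 3. The other two are $-r(\frac14+\frac12F_{23})Q_{12}$ and its mirror image. Each of these has squared norm $(\frac1{16}+\frac18)r^2=\frac3{16}r^2$.

Therefore

$$
\|M_0\|^2\le\mu:=3+\tfrac58r^2,\qquad\|M_1\|^2\le3+\tfrac38r^2.
$$

We now bound the diagonal blocks of $G+\lambda Z-\kappa/5$, using $\kappa\le1$. The even and odd sectors decouple.

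*Sectors 0 and 2.* Each $\gamma_c$ has squared overlap $2/3$ with one alternating state and is orthogonal to the other. On the plane spanned by such a pair, $\Gamma+\frac{18}5\Pi$ has trace $23/5$ and determinant $12/5$. Its eigenvalues there are $3/5$ and $4$. On the complement of the two planes it equals $18/5$.

Since $\lambda\ge\frac34\cdot\frac{18}5\kappa$, the diagonal block in sector 0 is at least $\frac9{20}\kappa-\frac15\kappa=\frac\kappa4$. The diagonal block in sector 2 is at least $(\lambda-\frac65\kappa)\Pi_{\mathcal U}\ge(\mu/\kappa)\Pi_{\mathcal U}$.

Take a vector whose components in sector 0 and in $\mathcal U$ have norms $y_0$ and $y_2$. The quadratic form is then at least

$$
\frac\kappa4y_0^2+\frac\mu\kappa y_2^2-\sqrt\mu\,y_0y_2\ \ge\ 0 .
$$

*Sectors 1 and 3.* The diagonal blocks are bounded below by

$$
\frac\lambda2-\frac\kappa5\ge2\qquad\text{and}\qquad0.29\lambda-\frac{19}{20}\kappa\ge\frac12+\frac{r^2}6 .
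$$

Four times the product of these bounds is $4+\frac43r^2$, which exceeds $\|M_1\|^2$. So this quadratic form is also nonnegative. ∎

## III. Current at strong leg interaction or near flux π

Let $|r|\ge1$. We write $O_*$ for bounds whose constants are purely numerical.

The bounds on $Z$ in Sec. II imply $\Pi\le4Z$. By Eq. (13),

$$
\varrho:=\langle\!\langle\Pi\rangle\!\rangle\le8\mathsf w\le64/r^2+O(\delta).
$$

Compressed to the two alternating states, $\kappa D+{\rm Re}\,R$ equals $\kappa/2$ times the identity. By the Cauchy–Schwarz inequality, its mean is $\kappa/2+O_*(\sqrt\varrho)$.

Next, Eq. (S1) can be written as

$$
Y=\tfrac34(Q_{12}+Q_{23})+Y',\qquad Y'=\tfrac12F_{23}Q_{12}-\tfrac12Q_{12}(1+q_2q_3)+(1\leftrightarrow3).
$$

The operator $Y'$ annihilates both alternating states, and its range is orthogonal to them. Hence $Y'=\Pi Y'\Pi$, and its mean is $O_*(\varrho)$.

The relation $\langle\!\langle G_j\rangle\!\rangle=O(\delta)$ now reads

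$$
\frac\kappa2-\frac{3r}2\,{\rm Re}\langle\!\langle Q_j\rangle\!\rangle=O_*(1/|r|)+O(\delta).
$$

Since $w_j=1/2$ on mixed bonds, we also have $|\langle\!\langle E_j\rangle\!\rangle|\le2\mathsf w$. Equation (9) then gives

$$
\mathsf c=\frac{2\kappa^2}{3r}+O_*(r^{-2})+O(\delta).
$$

Inserting this in Eq. (11) proves Eq. (7). ∎

## IV. Ladder with fixed rung hopping

Here we take $U_0=e^{-i\theta(t)N_d}$ and leave $-J_\perp X$ in the rotating-frame Hamiltonian. Lemma 1 holds with the same proof. Because $g_0=0$, averaging keeps exactly the terms that conserve $N_d$. Thus $\bar H$ is the fragmented first-order Hamiltonian of Ref. [11], up to the dropped term $V(N-L)$.

*Proof of (a).* Let $U$ be the evolution over one cycle. Iterating the Heisenberg equation three times gives

$$
U^\dagger N_dU=N_d+iT[\bar H,N_d]-\int_{0<t_2<t_1<T}[\tilde H(t_2),[\tilde H(t_1),N_d]]\,dt_1dt_2+O(L\epsilon^3).
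$$

The remainder is an integral of unitarily conjugated triple commutators, each of norm $O(LJ^3)$.

The pulse satisfies $\tilde H(T-t)=\tilde H(t)$. So the double integral is half the integral over the full square, namely $\frac12T^2[\bar H,[\bar H,N_d]]$. Since $[\bar H,N_d]=0$, we obtain $\|U^\dagger N_dU-N_d\|=O(L\epsilon^3)$.

At half filling the number of single rungs is $L-2N_d$, and it is zero initially. Their density at time $mT$ is therefore $O(m\epsilon^3)$.

Neither $I_j$ nor $\bar I_j$ has a matrix element between two states in which the bond has no single rung. By the Cauchy–Schwarz inequality, both have mean $O(J\sqrt{m\epsilon^3})$ per bond. Lemma 1(i) completes the proof. ∎

*Proof of (b).* The rung currents vanish by the rotation symmetry used for Theorem 2. For the chiral current we use the standard passivity argument. Put $\bar I=\sum_j\bar I_j$ and

$$
f_L(h)=-\frac1{\beta L}\ln{\rm Tr}\,e^{-\beta(\bar H+h\bar I)} .
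$$

The entropy is conserved exactly, and the energy is conserved as in Lemma 1(ii). The Gibbs variational principle, applied to the state at time $mT$, therefore gives

$$
f_L(h)-f_L(0)\le h\langle\bar I\rangle_m/L+O(J\epsilon)\qquad(m\le m_*).
$$

Araki [15] proved that for a translation-invariant, finite-range spin chain, the limiting pressure is analytic in the couplings. So $f=\lim_Lf_L$ is analytic in $h$ and $\beta$. Taking $h=\pm\sqrt\epsilon$ proves the stated bound with $\mathcal J(\beta)=f'(0)$. Since $\bar I=2\partial_\phi\bar H$, we have $\mathcal J(\beta)=2\partial_\phi f$.

It remains to expand $f$ at high temperature. A closed sequence of hops that encloses flux needs at least two leg hops and two rung hops. So the flux first enters through $-\beta^3\,{\rm tr}\,\bar H^4/(24L)$, where ${\rm tr}$ is the normalized trace. With $\bar K=\sum_j\bar K_j$, the relevant part of ${\rm tr}\,\bar H^4$ is

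$$
J_\perp^2\,{\rm tr}\big(6\bar K^2X^2+[\bar K,X]^2\big).
$$

Products of hops on different bonds change the set of single rungs, so they have zero trace. Let $P_j$ project onto a mixed bond $j$, so that ${\rm tr}\,P_j=1/2$.

We have $\bar K_j^2=J^2P_j$, so the first term does not depend on $\phi$. For the second term, $\bar C_j=E_j$ commutes with $X$. The operator $\bar S_j$ is unitary on mixed bonds and changes $X$ by $\pm2$. Hence

$$
[\bar K_j,X]^2=-4J^2\sin^2(\phi/2)\,P_j .
$$

The leading flux-dependent part of $f$ is therefore $\beta^3J^2J_\perp^2\sin^2(\phi/2)/12$. This gives the stated expansion of $\mathcal J(\beta)$. An analytic function that is not identically zero has only isolated zeros, which completes the proof. ∎
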